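\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the Fubini theorem\\ for pseudo-Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pseudo-Riemannian Fubini theorem of Bolsinov,
Kiosak and Matveev. It says that three essentially different geodesically
equivalent metrics on a connected manifold of dimension at least three have
constant curvature if two of them are strictly nonproportional somewhere.
The tensor calculation at the centre of the known proofs is replaced by the
identity $x^2-y^2=(x+y)(x-y)$. We also show by an example that ``essentially
different'' has to mean linear independence of the dual metrics.
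\end{abstract}

\section{Introduction}

\subsection{Definitions and results}

Throughout, $M$ is a connected manifold of dimension $n\ge3$, and metrics are
smooth and of arbitrary signature. Metrics with the same unparametrized
geodesics are called \emph{geodesically equivalent}. We call an operator on an
$n$-dimensional space \emph{regular} if its minimal polynomial has degree $n$,
or equivalently if it has a cyclic vector. Metrics $g,\bar g$ are
\emph{strictly nonproportional} at a point if $g^{-1}\bar g$ is regular there.

Our aim is to prove the following theorem.

\begin{Th}[Bolsinov, Kiosak, Matveev \cite{BKM}]\label{fubini}
Consider geodesically equivalent metrics $g,\bar g,\hat g$ on $M$. Assume that
$g$ and $\bar g$ are strictly nonproportional somewhere, and that the tensors
$g^{ij},\bar g^{ij},\hat g^{ij}$ dual to the three metrics are linearly
independent somewhere. Then each of the three metrics has constant curvature.
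\end{Th}

We use $g$ to identify a symmetric bilinear form $b$ with a self-adjoint
operator, $b(u,v)=g(bu,v)$, so that $g$ corresponds to $\Id$. We write
$u\odot v$ for the operator $z\mapsto g(u,z)v+g(v,z)u$. It has rank at most
two, and it vanishes only if $u=0$ or $v=0$. A metric $\bar g$ is encoded by the
nondegenerate self-adjoint operator
\begin{equation}\label{a}
a=\left|\frac{\det\bar g}{\det g}\right|^{\frac1{n+1}}\bar g^{-1}g,
\qquad\text{so that}\qquad
\bar g=\frac{g(a^{-1}\cdot\,,\cdot)}{|\det a|}.
\end{equation}
By Sinjukov's theorem \cite{Sinjukov} (see also \cite[\S1.2]{BM}), $\bar g$ is
geodesically equivalent to $g$ if and only if
\begin{equation}\label{basic}
\nabla_Xa=X\odot\ell_a\quad\text{for all }X,\qquad
\text{where }\ \ell_a=\tfrac12\operatorname{grad}\tr a .
\end{equation}
Here $\nabla$ is the Levi-Civita connection of $g$. A \emph{solution} will mean
any field of self-adjoint operators, possibly degenerate, that satisfies this
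linear equation. Note that $g$ is a solution. We obtain Theorem \ref{fubini}
from the following statement.

\begin{Th}\label{pencil}
Let $a$ be a solution that is regular at some point of $M$. If the curvature of
$g$ is not constant, then every solution equals $\alpha g+\beta a$ for some
constants $\alpha,\beta$.
\end{Th}

The known proofs \cite{BKM,KM,Bolsinov} combine the integrability conditions of
two solutions into one identity. They then pass to trace-free parts, contract
the identity to determine an auxiliary tensor, and rearrange what remains until
it factors. We start from the same integrability conditions, but write them as
$R(u\wedge au)=u\wedge hu$. The symmetry of $R$ then says that a certain
quadratic form on symmetric tensors vanishes on all products $u\cdot v$. Such a
form is zero, and the auxiliary tensor never has to be determined.

The passage from a point to the whole manifold is also proved directly. It needs
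neither the functional independence of the integrals of the geodesic flow nor
the prolongation of \eqref{basic}, both of which are quoted in \cite{BKM}.

\begin{Rem}\label{example}
Theorem 1 of \cite{BKM} asks for linear independence of ``$g$, $\bar g$ and
$\hat g$''. Its proof uses independence of $g$ and the two corresponding
solutions, which is the hypothesis on the dual tensors stated above.
\emph{With lower indices the statement is false.} On the half-space $x>0$ of
$\mathbb R^3$ take the following metric of Levi-Civita type and operator:
\[
g=dx^2+x\,dy^2+(x+1)\,dz^2,\qquad a=\operatorname{diag}(x+2,\,2,\,1).
\]
Up to the symmetry of $a$, the nonzero components of $\nabla a$ are
$a_{xx,x}=1$, $a_{xy,y}=x/2$ and $a_{xz,z}=(x+1)/2$. So \eqref{basic} holds, with
$\ell_a=\frac12\partial_x$. Let $\bar g$ and $\hat g$ correspond to the solutions
$a$ and $a+\Id$. As operators, $g,\bar g,\hat g$ are nonzero multiples of
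$\Id,\ a^{-1},\ (a+\Id)^{-1}$. Multiplication by $a(a+\Id)$ turns these into
$a^2+a,\ a+\Id,\ a$, which are independent because $a$ has three distinct
eigenvalues. Thus $g_{ij},\bar g_{ij},\hat g_{ij}$ are independent everywhere,
and $g,\bar g$ are strictly nonproportional everywhere. Yet the sectional
curvature of $g$ in the $xy$-plane is $1/(4x^2)$.

Theorem \ref{pencil} settles the reading with lower indices as well: in every
counterexample, $\hat g$ comes from a solution $\alpha g+\beta a$.
\end{Rem}

\subsection{Motivation}

The Fubini theorem is applied in \cite{BKM} to projective vector fields and to
superintegrable systems. Its algebraic part is needed more widely, since it is
the first step in the study of metrics for which \eqref{basic} has three
independent solutions \cite[Lemma 2]{KM}. The first assertion of
Lemma \ref{algebra} below does not assume regularity, so its proof serves that
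purpose too.

\subsection{History}

The local Riemannian theorem is due to Fubini \cite{Fubini}, whose proof rests on
Levi-Civita's normal form. For arbitrary signature, \cite{BKM} gives two proofs of
the algebraic part, one with indices and one with sectional operators on Lie
algebras. These reappear, the first of them shortened, in \cite[Lemma 2]{KM} and
\cite[Proposition 5]{Bolsinov}, which are the works closest to ours. Gover and
Matveev \cite{GM} obtain a related constant curvature theorem from a nullity
condition on the projective Weyl tensor.

Much of what follows is borrowed. The overall plan, the statements of
Lemmas \ref{dense}--\ref{algebra}, and the idea of applying the symmetry of $R$ to
two solutions are essentially those of \cite{BKM}. The integrability conditions go
back to Solodovnikov and Sinjukov, see \cite{Sinjukov,KM}. Lemma \ref{integrals}
is due to Matveev and Topalov \cite{MT,TM}, and Lemma \ref{continuation} is
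standard. The proof of Lemma \ref{dense} is a variant of the argument of Bolsinov
and Matveev \cite[Proposition 2.1]{BM}, and that of Lemma \ref{constant} shortens
the rank argument of \cite{BKM}. The last paragraph of Section \ref{proofalgebra}
is a fact from matrix theory, see \cite{TZ}. Our contribution is the polarization
proof of Lemma \ref{algebra}, the shorter arrangement of the global steps, and
Remark \ref{example}.

\section{Proof}

\subsection{Scheme of the proof}

Section \ref{secdense} shows that $a$ is regular on a dense set. Section
\ref{secconstant} shows that a solution which is a pointwise combination of $g$
and $a$ on an open set is a constant combination of them on $M$. By an algebraic
lemma, such a pointwise relation holds wherever $a$ is regular and the curvature
operator is not scalar. We deduce both theorems from this lemma in Section
\ref{secmain} and prove it in Section \ref{proofalgebra}.

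\subsection{What the proof uses}

Besides Sinjukov's theorem, we quote three classical facts, valid in every
signature.
\begin{itemize}
\item (Schur, see \cite{Eisenhart}.) If the curvature operator is a multiple of
the identity at each point of $M$, then the curvature is constant.
\item (Beltrami, see \cite{Eisenhart}.) A metric geodesically equivalent to a
metric of constant curvature has constant curvature.
\item (Whitehead, see \cite[Chapter 5]{ONeill}.) Every point has a convex
neighbourhood, that is, one that is a normal neighbourhood of each of its points.
\end{itemize}

A symmetric tensor field $k$, real or complex valued, is a \emph{Killing tensor}
if $k(\dot\gamma,\dot\gamma)$ is constant along each geodesic $\gamma$. For a
solution $a$ put $\chi(t)=\det(t\,\Id-a)$ and
\begin{equation}\label{S}
S(t)=\chi(t)\,(t\,\Id-a)^{-1}=t^{n-1}\Id+t^{n-2}\bigl(a-(\tr a)\Id\bigr)+\dots
\end{equation}
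By the Cayley--Hamilton theorem $S(t)$ is a polynomial in $t$ and $a$, and for
fixed $t$ it is monic of degree $n-1$ in $a$.

\begin{Lemma}\label{integrals}
All coefficients of the polynomial $S(t)$ are Killing tensors.
\end{Lemma}

\begin{proof}
Let a dot denote the covariant derivative along a geodesic with velocity $v$,
so that $\dot a=v\odot\ell_a$. Where $N=(t\,\Id-a)^{-1}$ exists we have
$\dot N=N\dot aN$ and
\[
\dot\chi=-\chi\tr(N\dot a)=-2\chi\,g(Nv,\ell_a),\qquad
g(\dot Nv,v)=2g(Nv,v)\,g(Nv,\ell_a).
\]
Hence, at any given point, the derivative of $g(S(t)v,v)=\chi\,g(Nv,v)$ is zero
for all but finitely many real $t$. Being a polynomial in $t$, it is identically
zero.
\end{proof}

\begin{Lemma}\label{continuation}
A Killing tensor $k$ that vanishes on a nonempty open set vanishes on $M$.
\end{Lemma}

\begin{proof}
Let $O$ be the interior of the zero set of $k$, and let $W$ be a convex open set
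meeting $O$. For $x\in W$, the initial velocities of the geodesics in $W$ from $x$
to $O\cap W$ fill a nonempty open subset of $T_xM$. The quadratic form $k_x$
vanishes on this subset, so $k_x=0$. Thus $W\subset O$. It follows that $O$ is
closed, and so $O=M$.
\end{proof}

\subsection{Regularity at one point gives regularity on a dense set}
\label{secdense}

\begin{Lemma}\label{dense}
A solution $a$ that is regular at some point $p$ is regular on an open dense
subset of $M$.
\end{Lemma}

\begin{proof}
Regularity is an open condition. Suppose that it fails throughout a nonempty open
set. Take a connected neighbourhood $U$ of a point where the degree of the minimal
polynomial $m$ of $a$ is maximal over this set. If $U$ is small, the degree is
constant on $U$. Then $m$ depends smoothly on the point of $U$, and so does the
monic polynomial $q=\chi/m$, which has positive degree. Since $m(a)=0$, the
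expression $m(t)(t\,\Id-a)^{-1}$ is polynomial in $t$. Therefore $q(t)$ divides
$S(t)$.

Along a non-null geodesic in $U$ with velocity $v$, the polynomial $g(S(t)v,v)$ is
nonzero by \eqref{S} and constant by Lemma \ref{integrals}. It has finitely many
monic divisors and $q$ is always one of them, so $q$ is constant along the
geodesic. As non-null vectors span each tangent space, $q$ is constant on $U$.

Let $\rho\in\mathbb C$ be a root of $q$. The Killing tensor $S(\rho)$ vanishes on
$U$, hence at $p$ by Lemma \ref{continuation}. But $S(\rho)$ is a monic polynomial
of degree $n-1$ in $a$, which contradicts regularity at $p$.
\end{proof}

\subsection{Pointwise dependence on an open set gives dependence on $M$}
\label{secconstant}

\begin{Lemma}\label{constant}
Let $a,A$ be solutions. Suppose that at each point of a nonempty connected open set
$U$ the tensors $g,a$ are linearly independent and $g,a,A$ are linearly dependent.
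Then $A=\alpha g+\beta a$ on $M$ with constant $\alpha,\beta$.
\end{Lemma}

\begin{proof}
On $U$ we have $A=\alpha g+\beta a$ with smooth functions $\alpha,\beta$.
Differentiating and using \eqref{basic}, we get
\[
X\odot w=d\alpha(X)\,g+d\beta(X)\,a,\qquad w=\ell_A-\beta\ell_a .
\]
At any point of $U$ choose $X\ne0$ with $d\beta(X)=0$. Then $d\alpha(X)g$ has rank
at most $2<n$, so it is zero, and hence $w=0$. The right-hand side therefore
vanishes for every $X$, which gives $d\alpha=d\beta=0$.

With these constants, $c=A-\alpha g-\beta a$ is a solution on $M$ that vanishes on
$U$. By \eqref{S} and Lemma \ref{integrals}, $c-(\tr c)\Id$ is a Killing tensor, so
it vanishes on $M$ by Lemma \ref{continuation}. Its trace is $(1-n)\tr c$, and so
$c=0$.
\end{proof}

\subsection{Main step of the proof of Theorems \ref{fubini} and \ref{pencil}}
\label{secmain}

Equip bivectors with the scalar product
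\[
\langle X\wedge Y,u\wedge v\rangle=g(X,u)g(Y,v)-g(X,v)g(Y,u).
\]
With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature operator is given by
$\langle R(X\wedge Y),u\wedge v\rangle=g(R(X,Y)v,u)$. It is self-adjoint, and
constant curvature $K$ means $R=K\,\Id$.

Let $a$ be a solution and put $h=-\frac12\nabla^2\tr a$. Differentiating
\eqref{basic} gives $(\nabla^2_{X,Y}a)(u,u)=-2h(X,u)g(Y,u)$. The Ricci identity
\[
(\nabla^2_{X,Y}a-\nabla^2_{Y,X}a)(u,u)=-2g(R(X,Y)u,au)
\]
thus reads
$\langle X\wedge Y,u\wedge hu\rangle=\langle R(X\wedge Y),u\wedge au\rangle$.
Since $X,Y$ are arbitrary,
\begin{equation}\label{ricci}
R(u\wedge au)=u\wedge hu\qquad\text{for every tangent vector }u.
\end{equation}

\begin{Lemma}\label{algebra}
Let $g$ be a nondegenerate symmetric form on a finite-dimensional real vector space
$V$. Let $R$ be a self-adjoint operator on $\Lambda^2V$, and let $a,A,h,H$ be
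self-adjoint operators on $V$ with
\[
R(u\wedge au)=u\wedge hu,\qquad R(u\wedge Au)=u\wedge Hu\qquad\text{for all }u\in V.
\]
If $g,a,A$ are linearly independent, then $h=\mu g+Ka$ for some real $\mu,K$.
If in addition $a$ is regular, then $R=K\,\Id$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{pencil}]
The set of points where $R$ is not a multiple of the identity is open, and it is
nonempty by Schur's theorem. By Lemma \ref{dense} it contains a nonempty connected
open set $U$ on which $a$ is regular. In particular $g,a$ are independent at each
point of $U$. Any solution $A$ satisfies an identity of the form \eqref{ricci}, so
by Lemma \ref{algebra} the tensors $g,a,A$ are dependent at each point of $U$.
Now apply Lemma \ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fubini}]
Let $a,A$ be the solutions that correspond to $\bar g,\hat g$ by \eqref{a}. Then $a$
is regular where $g,\bar g$ are strictly nonproportional. Raising both indices of
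$g,a,A$ gives nonzero multiples of $g^{ij},\bar g^{ij},\hat g^{ij}$, so $A$ is not a
linear combination of $g$ and $a$. By Theorem \ref{pencil}, $g$ has constant
curvature. By Beltrami's theorem, so have $\bar g$ and $\hat g$.
\end{proof}

\subsection{Proof of Lemma \ref{algebra}}\label{proofalgebra}

Since $R$ is self-adjoint,
$\langle u\wedge hu,v\wedge Av\rangle=\langle u\wedge au,v\wedge Hv\rangle$ for all
$u,v$. Written out, this is
\begin{equation}\label{key}
A(u,v)\,h(u,v)-a(u,v)\,H(u,v)=g(u,v)\,\tau(u,v),
\end{equation}
where $\tau(u,v)=g(hu,Av)-g(au,Hv)$. The left-hand side is symmetric in $u,v$, and
$g(u,v)\neq0$ on a dense set of pairs, so $\tau$ is symmetric too.

We may therefore regard $g,a,A,h,H,\tau$ as linear functions on the symmetric square
$S^2V$. Then \eqref{key} says that the quadratic form
\[
Q=A\cdot h-a\cdot H-g\cdot\tau
\]
vanishes on every product $u\cdot v\in S^2V$. In particular it vanishes on $x^2$, on
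$y^2$ and on $x^2-y^2=(x+y)\cdot(x-y)$. So any two squares are $Q$-orthogonal. The
squares span $S^2V$, and hence $Q=0$.

On the subspace $\{g=a=0\}$ of $S^2V$ we now have $A\cdot h=0$. By linear
independence, the linear function $A$ is not identically zero on this subspace. So
$h$ is, which means that $h=\mu g+Ka$.

It follows that the skew-symmetric bilinear map
$\omega(u,v)=(R-K\,\Id)(u\wedge v)$ satisfies $\omega(u,au)=0$. Polarizing, we get
$\omega(au,v)=\omega(u,av)$. If $e$ is a cyclic vector of $a$, then
$\omega(a^ie,a^je)=\omega(e,a^{i+j}e)$ is both symmetric and skew-symmetric in
$i,j$. Thus $\omega=0$, that is, $R=K\,\Id$. \qed

\section{Relation to sectional operators}

This section only serves for comparison. Identify $u\wedge v$ with the skew-adjoint
operator $z\mapsto g(u,z)v-g(v,z)u$. For $Y=\frac12u\odot u$ we have
$[a,Y]=u\wedge au$, and such $Y$ span the self-adjoint operators. So \eqref{ricci}
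means that $R([a,Y])=[h,Y]$ for all self-adjoint $Y$. Transposing with respect to the
trace form turns this into
\[
[R(X),a]=[X,h]\qquad\text{for all }X\in so(g),
\]
which is the definition of a sectional operator in \cite{BKM,Bolsinov}.
Lemma \ref{algebra} is thus the uniqueness theorem for sectional operators
\cite[Proposition 5]{Bolsinov}. The proof above is shorter because it tests the
transposed identity on operators $Y$ of rank one.

\end{document}
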